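\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Fb}{\widetilde F}
\newcommand{\dive}{\operatorname{div}_g}
\newcommand{\grade}{\operatorname{grad}_g}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[Conservation laws on manifolds by rearrangement]
{Well-posedness by rearrangement for geometry-compatible
conservation laws on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L65, 58J45}

\begin{abstract}
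We give an elementary proof of the theorem of Ben-Artzi and LeFloch on
geometry-compatible conservation laws on a compact Riemannian manifold: bounded
data generate an entropy solution, which is unique even among measure-valued
solutions and enjoys the $L^p$ stability and $L^1$ contraction properties.
Alternating a flow with a monotone rearrangement, as in Brenier's
transport-collapse method, we obtain a Lipschitz function whose zero level set
defines a solution. We then use this function as a test function against an
arbitrary measure-valued solution, and uniqueness follows from the Leibniz rule.
The proof needs no doubling of variables, commutator estimate, parabolic theory,
or analysis of initial traces.
\end{abstract}

\maketitle

\section{Introduction}

Geophysical flows and general relativity lead to hyperbolic equations on curved
spaces. The model problem is
\begin{equation}\label{CL}
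\del_t u+\dive\big(f_x(u)\big)=0,\qquad u(0,\cdot)=u_0,
\end{equation}
on a compact Riemannian manifold $(M,g)$, where $x\mapsto f_x(\xi)$ is a
divergence-free vector field for each real $\xi$. The main result of Ben-Artzi
and LeFloch \cite[Theorems 5.1 and 5.3]{BL} extends to \eqref{CL} the Euclidean
theories of Kruzkov \cite{Kruzkov} and DiPerna \cite{DiPerna}. Our purpose is to
give a short and self-contained proof of that result, which is restated below as
Theorems~\ref{main} and~\ref{mainmv}.

The difficulty is to compare two solutions when neither is regular enough to be
a test function for the other. In \cite{BL}, solutions are obtained by vanishing
diffusion and compared by DiPerna's tensor product argument, after a separate
study of initial traces. Lengeler and M\"uller \cite{LM} pointed out that this
argument presupposes a regularization which is not evident on a manifold, and
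they proved the comparison by doubling the variables with kernels built on the
geodesic distance. Panov had treated a related equation by reduction to the
Euclidean theory \cite{Panov97}, and later studied the Dirichlet problem through
a kinetic formulation \cite{Panov11}. The kinetic proof of Galimberti and Karlsen
\cite{GK} uses convolution in charts and a commutator lemma for uniqueness, and
vanishing diffusion for existence. Several of these works cover more general
equations, but the tools just listed remain when their proofs are specialized
to \eqref{CL}.

We never compare two irregular objects. For Lipschitz data $v_0$ we construct a
solution $v$ such that $\one_{\xi<v(t,x)}=\one_{Y(t,x,\xi)>0}$, where $Y$ stays
Lipschitz {\sl even after shocks have formed}. For every nondecreasing Lipschitz
function $\beta$, the function $\beta(Y)$ satisfies the entropy inequalities
exactly, in their kinetic form. Thus $\one_{\xi<v}$ is a limit of exact solutions
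which are also admissible test functions. Any measure-valued solution can then be
compared with $v$, and no error term arises. This one comparison gives uniqueness
and, by density of Lipschitz data, existence. Apart from integration theory and
the calculus of Lipschitz functions, we use only the flow of a vector field and
the Arzel\`a--Ascoli theorem.

The closest earlier work is Brenier's \cite{Brenier09}, on the flat torus with a
flux independent of $x$. The scheme of Section~\ref{TC} is his level-set version
of the transport-collapse method \cite{Brenier84}, and he observed that it
propagates bounds on the derivatives of $Y$. He also proves uniqueness for a
differential inclusion satisfied by $Y$, by mollifying one solution and comparing
it with a regular one. His identification with entropy solutions, however, rests
on Kruzkov's theory. The extension of the transport-collapse method to
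$x$-dependent fluxes in \cite{MN} likewise takes uniqueness as known. The kinetic
formulation is due to Lions, Perthame, and Tadmor \cite{LPT}. Its version for
distribution functions of measure-valued solutions, and the study of those whose
level sets are entropy solutions, are due to Panov \cite{Panov96,Panov98}; see
also \cite{Perepelitsa}. The idea of writing $|u-v|$ as a quadratic expression in
kinetic functions is taken from Perthame \cite{Perthame}. What we believe to be
new is the use of the Lipschitz functions $\beta(Y)$ as test functions for
arbitrary entropy measure-valued solutions, so that the scheme proves the
uniqueness theorems instead of relying on them.

The paper is arranged as follows. Section~\ref{PRE} contains the definitions and
puts the entropy inequalities in linear form. Section~\ref{TC} constructs $Y$,
and Section~\ref{WP} completes the proof. Section~\ref{FU}, on which nothing else
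depends, recovers the convergence of diffusive approximations and the total
variation bounds. The extensions in \cite{BL} to general fluxes and to Lorentzian
manifolds are not considered.

\section{Preliminaries}\label{PRE}

\subsection*{Entropy solutions}

Let $(M,g)$ be a smooth, compact Riemannian manifold without boundary, and let
$\RR_+=[0,\infty)$. Treating the components separately, we may suppose that $M$
is connected. Integrals are taken with respect to the Riemannian volume in $x$
and to Lebesgue measure in the real variables. A {\sl flux} is a vector field
$f_x(\xi)\in T_xM$ depending smoothly on $(x,\xi)\in M\times\RR$. We always
assume that it is {\sl geometry-compatible}, that is, $\dive f_x(\xi)=0$ for each
fixed $\xi$. The field
$$
a(x,\xi):=\del_\xi f_x(\xi)
$$
is then divergence-free as well. The entropy flux of a convex function
$U:\RR\to\RR$ is $F_x(\lambda):=\int_0^\lambda U'(\xi)\,a(x,\xi)\,d\xi$.

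\begin{definition}
Let $u_0\in L^\infty(M)$. An {\rm entropy measure-valued solution} of \eqref{CL}
is a weakly measurable family $\nu=\nu_{t,x}$ of probability measures on $\RR$,
supported in a common compact interval, such that
\begin{equation}\label{ENT}
\int_{\RR_+\times M}\Big(\la\nu,U\ra\,\del_t\theta
+g\big(\la\nu,F\ra,\grade\theta\big)\Big)+\int_M U(u_0)\,\theta(0)\geq0
\end{equation}
for all convex $U$ and all smooth $\theta\geq0$ with compact support in
$\RR_+\times M$. A function $u\in L^\infty(\RR_+\times M)$ is an {\rm entropy
solution} if this holds for $\nu=\delta_u$.
\end{definition}

By density, \eqref{ENT} extends to Lipschitz $\theta$. From now on, $\theta$
denotes a nonnegative, compactly supported, Lipschitz function on
$\RR_+\times M$. The left-hand side of \eqref{ENT} does not change if a constant
is added to $U$, or if the lower limit in the definition of $F$ is moved, since
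the latter adds to $F$ a fixed divergence-free field.

\subsection*{A linear form of the entropy inequalities}

Fix an interval $I=[-R,R]$ and set
$$
X:=M\times I,\qquad Q:=\RR_+\times X,\qquad
D\phi:=\del_t\phi+g(a,\grade\phi).
$$
A {\sl test function} is a bounded measurable function $\phi(t,x,\xi)$ on $Q$
which vanishes for large $t$ and is Lipschitz in $(t,x)$, uniformly in $\xi$.
For a bounded function $\rho$ on $Q$, given together with a bounded initial datum
$\rho_0$ on $X$, we write
$$
\Lambda(\rho;\phi):=\int_Q\rho\,D\phi+\int_X\rho_0\,\phi(0).
$$
The datum of a sum or product is the sum or product of the data. For the locally
Lipschitz functions $\sigma$ constructed below the datum is $\sigma(0)$, and
since $\dive a=0$ an integration by parts gives
\begin{equation}\label{IBP}
\Lambda(\sigma;\phi)=-\int_Q\phi\,D\sigma.
\end{equation}

\begin{definition}
A bounded measurable function $\rho$ on $Q$ is a {\rm kinetic solution} if it is
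nonincreasing in $\xi$ and $\Lambda(\rho;\phi)\geq0$ for every test function
$\phi$ which is nondecreasing in $\xi$.
\end{definition}

This notion is stable under bounded pointwise convergence of $\rho$ and $\rho_0$.
The choices $\phi=\pm\theta$ show that every kinetic solution satisfies
\begin{equation}\label{CONS}
\Lambda(\rho;\theta)=0.
\end{equation}

\begin{lemma}\label{kin}
Let $\nu$ be a weakly measurable family of probability measures on $I$, and let
$u_0:M\to I$ be measurable. Then $\nu$ is an entropy measure-valued solution of
\eqref{CL} if and only if $\rho(t,x,\xi):=\nu_{t,x}\big((\xi,\infty)\big)$ is a
kinetic solution with datum $\rho_0=\one_{\xi<u_0}$.
\end{lemma}

\begin{proof}
Normalize $U$ and $F$ to vanish at $-R$. By Fubini's theorem,
$\la\nu,U\ra=\int_I U'\rho\,d\xi$ and $\la\nu,F\ra=\int_I U'a\,\rho\,d\xi$. Hence
\eqref{ENT} reads $\Lambda(\rho;\theta U')\geq0$, which holds if $\rho$ is a
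kinetic solution.

Conversely, assume \eqref{ENT}. The entropies $U(\lambda)=\pm\lambda$ give
\eqref{CONS}, so by linearity $\Lambda(\rho;\cdot)$ vanishes on all test
functions independent of $\xi$. The entropies $(\lambda-k)^+$ give
$\Lambda(\rho;\theta\one_{\xi\geq k})\geq0$. Given a test function $\phi$
nondecreasing in $\xi$, put $\xi_i=-R+2Ri/N$ and
$$
\phi_N:=\phi(\cdot,\xi_0)+\sum_{i=1}^N
\big(\phi(\cdot,\xi_i)-\phi(\cdot,\xi_{i-1})\big)\one_{\xi\geq\xi_i}.
$$
The coefficients in the sum are nonnegative, so $\Lambda(\rho;\phi_N)\geq0$. For
every $(t,x)$, we have $\phi_N\to\phi$ boundedly for all but countably many
$\xi$. The functions $D\phi_N$ are uniformly bounded and supported in a fixed
compact set, so they converge weakly-$\star$ to $D\phi$. Therefore
$\Lambda(\rho;\phi)\geq0$.
\end{proof}

\section{Transport-collapse method on manifolds}\label{TC}

In this section we solve \eqref{CL} for Lipschitz data, by means of the following
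result.

\begin{theorem}[Lipschitz level-set functions]\label{level}
For each Lipschitz function $v_0:M\to I$ there is a locally Lipschitz function
$Y:Q\to\RR$, nonincreasing in $\xi$, with $Y(0,x,\xi)=v_0(x)-\xi$, such that:

{\rm(a)} $\beta(Y)$ is a kinetic solution for every nondecreasing Lipschitz
function $\beta:\RR\to\RR$;

{\rm(b)} for every $t\geq0$, the set $\{Y(t)=0\}$ has measure zero in $X$.
\end{theorem}

With such a function $Y$ we associate the {\sl level-set solution}
$$
v(t,x):=-R+\int_I\one_{Y(t,x,\xi)>0}\,d\xi\ \in I.
$$
Let $\beta_j(s):=\min(1,js^+)$. Since $Y$ is continuous and nonincreasing in
$\xi$,
\begin{equation}\label{LIM}
\lim_{j\to\infty}\beta_j(Y)=\one_{Y>0}=\one_{\xi<v}
\qquad\text{for all $(t,x)$ and all $\xi<R$.}
\end{equation}
By (a) and Lemma~\ref{kin}, $v$ is an entropy solution with datum $v_0$. By (b)
and dominated convergence, $t\mapsto\one_{Y(t)>0}$ is continuous in $L^1(X)$.
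Thus:

\begin{corollary}\label{lipdata}
The level-set solution $v$ is an entropy solution with datum $v_0$. It belongs to
$C(\RR_+;L^1(M))$, and $v(0)=v_0$.
\end{corollary}

The construction of $Y$ uses the {\sl nonincreasing rearrangement} of a
continuous function $w$ on $I$. It is given by
$$
w^*(\xi):=\sup\big\{c:\ |\{w>c\}|>\xi+R\big\}\quad(\xi<R),
\qquad w^*(R):=\min w.
$$
The set $\{w^*>c\}$ is an initial segment of $I$ of length $|\{w>c\}|$. In
particular $w^*$ is nonincreasing and has the same distribution as $w$, and
$w^*=w$ if $w$ is nonincreasing. We need three classical properties.

\begin{lemma}[Rearrangement]\label{rearr}
Let $w,z$ be Lipschitz functions on $I$. Then:

{\rm(i)} $\|w^*-z^*\|_\infty\leq\|w-z\|_\infty$;

{\rm(ii)} $\Lip w^*\leq\Lip w$;

{\rm(iii)} $\int_I\psi\,\beta(w^*)\leq\int_I\psi\,\beta(w)$ whenever
$\psi:I\to\RR$ and $\beta:\RR\to\RR$ are nondecreasing.
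\end{lemma}

We now prove the lemma and then the theorem.

\begin{proof}[Proof of Lemma~\ref{rearr}]
By the definition, $w\leq z+c$ implies $w^*\leq z^*+c$ for any constant $c$. This
gives (i).

For (ii), let $\xi<\xi'$ and suppose that $c':=w^*(\xi')<c:=w^*(\xi)$. The
function $w$ takes both values $c'$ and $c$, so the set $\{c'<w<c\}$ contains an
interval of length at least $(c-c')/\Lip w$. This set has the same measure as
$\{c'<w^*<c\}\subset(\xi,\xi')$. Hence $c-c'\leq(\xi'-\xi)\Lip w$.

For (iii), note that $\{\beta(w^*)>c\}$ is an initial segment of $I$ with the
same measure as $\{\beta(w)>c\}$. Among sets of given measure, an initial segment
minimizes the integral of $\psi$. Integrating this comparison over
$c>\inf\beta(w)$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{level}]
Give $X$ the distance $d_g(x,x')+|\xi-\xi'|$. For a Lipschitz function $w$ on
$X$, let $w^*$ be its rearrangement in $\xi$ for each fixed $x$. Applying (i) in
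the variable $x$ and (ii) in the variable $\xi$, we get $\Lip w^*\leq\Lip w$
on $X$.

Let $\Phi_s$ be the flow of the vector field $(a,0)$ on $X$. It preserves the
measure, because $\dive a=0$. It moves points by at most $A|s|$, where
$A:=\max_X|a|_g$. By smoothness and compactness, $\Lip\Phi_s\leq1+C|s|$ for
$|s|\leq1$, and so $\Lip\Phi_s\leq e^{C|s|}$ for all $s$.

Given $h>0$, set $t_n=nh$ and
\begin{equation}\label{SCHEME}
\begin{gathered}
Y_0:=v_0(x)-\xi,\qquad Y_{n+1}:=(Y_n\circ\Phi_{-h})^*,\\
Y^h(t):=Y_n\circ\Phi_{t_n-t}\quad\text{for }t_n\leq t<t_{n+1}.
\end{gathered}
\end{equation}
By induction, $\Lip Y_n\leq e^{Ct_n}\Lip Y_0$. Since $Y_n^*=Y_n$, property (i)
also gives
$$
\|Y_{n+1}-Y_n\|_\infty\leq\|Y_n\circ\Phi_{-h}-Y_n\|_\infty\leq Ah\Lip Y_n.
$$
Hence, on each set $[0,T]\times X$, the piecewise affine interpolants in time of
the $Y_n$ are Lipschitz uniformly in $h\leq1$, and differ from $Y^h$ by $O(h)$.
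They are nonincreasing in $\xi$ and equal to $Y_0$ at $t=0$. By the
Arzel\`a--Ascoli theorem, $Y^h$ converges locally uniformly, along a sequence
$h\to0$, to a locally Lipschitz function $Y$ with these two properties.

To prove (a), set $\sigma^h=\beta(Y^h)$. In each slab $t_n<t<t_{n+1}$ this
function is Lipschitz and $D\sigma^h=0$. Let $\phi$ be a test function
nondecreasing in $\xi$. Integrating by parts in each slab, and writing
$w_n=Y_{n-1}\circ\Phi_{-h}$, we find
$$
\Lambda(\sigma^h;\phi)
=\sum_{n\geq1}\int_X\big(\beta(w_n)-\beta(w_n^*)\big)\,\phi(t_n).
$$
Every term is nonnegative by (iii). Letting $h\to0$ gives
$\Lambda(\beta(Y);\phi)\geq0$.

To prove (b), observe that both the flow and the rearrangement preserve the
distribution of a function on $X$. Thus $\int_X\gamma(Y^h(t))=\int_X\gamma(Y_0)$
for all continuous $\gamma$, and the same holds for $Y(t)$. So $Y(t)$ has the
distribution of $Y_0$, and $\{Y(t)=0\}$ has the measure of the graph
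$\{\xi=v_0(x)\}$, which is zero.
\end{proof}

\section{The well-posedness theorems}\label{WP}

We come to the two results of \cite{BL} announced in the introduction. In both,
$f$ is any geometry-compatible flux on the compact manifold $(M,g)$, which need
not be orientable.

\begin{theorem}[Bounded entropy solutions]\label{main}
For each $u_0\in L^\infty(M)$, the problem \eqref{CL} has exactly one entropy
solution $u\in L^\infty(\RR_+\times M)$. It has a representative in
$C(\RR_+;L^1(M))$ with $u(0)=u_0$, so that the datum is attained strongly, and
\begin{equation}\label{LP}
\|u(t)\|_{L^p(M)}\leq\|u_0\|_{L^p(M)},\qquad t\geq0,\quad 1\leq p\leq\infty.
\end{equation}
The solutions $u,v$ with data $u_0,v_0\in L^\infty(M)$ satisfy
\begin{equation}\label{L1}
\|u(t)-v(t)\|_{L^1(M)}\leq\|u_0-v_0\|_{L^1(M)},\qquad t\geq0,
\end{equation}
and, in the sense of distributions,
\begin{equation}\label{KATO}
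\del_t|u-v|+\dive\Fb(u,v)\leq0,
\end{equation}
where $\Fb_x(\lambda,k):=\sgn(\lambda-k)\big(f_x(\lambda)-f_x(k)\big)$.
\end{theorem}

\begin{theorem}[Measure-valued solutions]\label{mainmv}
Every entropy measure-valued solution $\nu$ with datum $u_0\in L^\infty(M)$
satisfies $\nu_{t,x}=\delta_{u(t,x)}$ for almost every $(t,x)$, where $u$ is the
solution in Theorem~\ref{main}.
\end{theorem}

Both theorems follow from a comparison with level-set solutions.

\begin{lemma}[Comparison]\label{comp}
Let $\nu$ be an entropy measure-valued solution supported in $I$, with datum
$u_0:M\to I$. Let $v$ be a level-set solution with Lipschitz datum $v_0:M\to I$.
Then, for all $\theta$,
\begin{multline}\label{COMP}
\int_{\RR_+\times M}\Big(\la\nu,|\cdot-v|\ra\,\del_t\theta
+g\big(\la\nu,\Fb(\cdot,v)\ra,\grade\theta\big)\Big)\\
+\int_M|u_0-v_0|\,\theta(0)\geq0.
\end{multline}
In particular, for almost every $t$,
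\begin{equation}\label{STAB}
\int_M\la\nu_{t,x},|\cdot-v(t,x)|\ra\leq\|u_0-v_0\|_{L^1(M)}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{comp}]
Let $\rho$ be the kinetic solution associated with $\nu$ by Lemma~\ref{kin}. Let
$\sigma=\beta_j(Y)$ be one of the locally Lipschitz kinetic solutions in
\eqref{LIM}. The Leibniz rule $D(\theta\sigma)=\sigma D\theta+\theta D\sigma$
gives
\begin{equation}\label{LEIB}
-\Lambda(\rho\sigma;\theta)
=\Lambda(\rho;-\theta\sigma)+\int_Q\theta\,\rho\,D\sigma.
\end{equation}
Both terms on the right are nonnegative. For the first, this holds because
$-\theta\sigma$ is a test function nondecreasing in $\xi$. For the second, set
$$
m(t,x,k):=\int_{-R}^kD\sigma(t,x,\xi)\,d\xi,\qquad k\in I.
$$
Since $-\theta\one_{\xi<k}$ is nondecreasing in $\xi$, \eqref{IBP} gives
$$
\int_{\RR_+\times M}\theta\,m(\cdot,k)
=\Lambda(\sigma;-\theta\one_{\xi<k})\geq0
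$$
for all $\theta$. Thus, for almost every $(t,x)$, we have $m(t,x,k)\geq0$ for all
rational $k\in I$, and by continuity for all $k\in I$. By Fubini's theorem,
$\int_I\rho\,D\sigma\,d\xi=\la\nu_{t,x},m(t,x,\cdot)\ra\geq0$, as claimed.

Combining \eqref{LEIB} with \eqref{CONS} for $\rho$ and for $\sigma$, we obtain
\begin{equation}\label{QUAD}
\Lambda(\rho+\sigma-2\rho\sigma;\theta)\geq0.
\end{equation}
No derivative of $\sigma$ appears here. Letting $j\to\infty$, we may therefore
take $\sigma=\one_{\xi<v}$, with datum $\one_{\xi<v_0}$. In that case
$$
\rho+\sigma-2\rho\sigma
=\int_I\big|\one_{\xi<\lambda}-\one_{\xi<v}\big|\,d\nu(\lambda),
$$
with datum $|\one_{\xi<u_0}-\one_{\xi<v_0}|$. The integrand is the indicator
function of the interval between $\lambda$ and $v$. Its integrals in $\xi$
against $1$ and against $a$ are $|\lambda-v|$ and $\Fb(\lambda,v)$. Hence
\eqref{QUAD} is exactly \eqref{COMP}.

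Finally, choose $\theta$ independent of $x$, equal to $1$ on $[0,t]$, affine on
$[t,t+\eps]$, and zero afterwards. Letting $\eps\to0$ gives \eqref{STAB} at each
Lebesgue point of its left-hand side.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{mainmv}]
{\sl Existence.} Take any $I$ containing the range of $u_0$, and Lipschitz
functions $v_0^i:M\to I$ converging to $u_0$ in $L^1(M)$. Let $v^i$ be
corresponding level-set solutions. By Corollary~\ref{lipdata} we may apply
\eqref{STAB} with $\nu=\delta_{v^l}$, and continuity in time gives
$$
\sup_{t\geq0}\|v^l(t)-v^i(t)\|_{L^1(M)}\leq\|v_0^l-v_0^i\|_{L^1(M)}.
$$
So $v^i$ converges, uniformly in $t$, to some $u\in C(\RR_+;L^1(M))$ with values
in $I$ and with $u(0)=u_0$. Since $U$ and $F$ are Lipschitz on $I$, the
inequalities \eqref{ENT} pass to the limit, and $u$ is an entropy solution.

{\sl Uniqueness.} Let $\nu$ be an entropy measure-valued solution with datum
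$u_0$, supported in $I$. Taking $v=v^i$ in \eqref{STAB} and letting $i\to\infty$,
we get $\int_M\la\nu_{t,x},|\cdot-u(t,x)|\ra=0$ for almost every $t$. Thus
$\nu=\delta_u$ almost everywhere. As $I$ can be chosen to contain the supports of
any two given solutions, all entropy measure-valued solutions with datum $u_0$
coincide. This proves Theorem~\ref{mainmv} and the uniqueness in
Theorem~\ref{main}.

{\sl Estimates.} Given $u_0$ and $v_0$, choose $I$ containing both ranges. Apply
Lemma~\ref{comp} to $\nu=\delta_u$ and to level-set solutions converging to $v$.
In the limit, \eqref{COMP} gives \eqref{KATO}, and \eqref{STAB} gives \eqref{L1}.
For $p<\infty$, the bound \eqref{LP} follows from \eqref{ENT} with
$U(\lambda)=|\lambda|^p$ and the functions $\theta$ used for \eqref{STAB}. These
bounds hold for every $t$, because the solutions are bounded and continuous in
time with values in $L^1(M)$. Letting $p\to\infty$ completes the proof.
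\end{proof}

\section{Further consequences}\label{FU}

\subsection*{Diffusive approximations}

As in \cite{BL}, Theorem~\ref{mainmv} identifies the limit of the vanishing
diffusion method. Let $u^\eps$ be smooth solutions of
$$
\del_tu^\eps+\dive f(u^\eps)=\eps\Delta_gu^\eps,
$$
with uniformly bounded data converging to $u_0$ in $L^1(M)$. They are uniformly
bounded by the maximum principle, and they satisfy
$\del_tU(u^\eps)+\dive F(u^\eps)\leq\eps\Delta_gU(u^\eps)$ for smooth convex $U$.
Any Young measure generated along a sequence $\eps\to0$ therefore satisfies
\eqref{ENT}, for smooth $U$ and then, by approximation, for all convex $U$. It
must be $\delta_u$, and so $u^\eps\to u$ in $L^1([0,T]\times M)$ for every $T$.

\subsection*{Data with bounded variation}

Let $TV(z)$ be the supremum of $\int_Mz\dive Z$ over smooth vector fields with
$|Z|_g\leq1$. The scheme also yields estimates of the kind stated in
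\cite[Theorem 4.4]{BL}. Here we use one standard fact \cite{MPPP}: if
$z\in L^1(M)$ and $TV(z)<\infty$, there are smooth functions $z_i\to z$ in
$L^1(M)$ with $TV(z_i)\to TV(z)$.

\begin{corollary}
Let $u_0:M\to I$ have finite total variation, and let $A$ and $C$ be the
constants in the proof of Theorem~\ref{level}. Then, for $t,t'\geq0$,
\begin{gather*}
TV(u(t))\leq e^{Ct}\,TV(u_0),\\
\|u(t)-u(t')\|_{L^1(M)}\leq A\,TV(u_0)\,|t-t'|.
\end{gather*}
\end{corollary}

\begin{proof}
By the fact just quoted, truncation, \eqref{L1}, and the lower semicontinuity of
$TV$, it suffices to treat a level-set solution with Lipschitz datum $v_0$.
Rearrangement is nonexpansive in $L^1(I)$, since
$$
\int_I|w^*-z^*|=\int_\RR\Big|\,|\{w>c\}|-|\{z>c\}|\,\Big|\,dc\leq\int_I|w-z|.
$$
For $w$ Lipschitz on $X$, put $V(w)=\int_X|\grade w|_g$. Applying the last
inequality to difference quotients, we get
$\int_I|\del_ew^*|\,d\xi\leq\int_I|\del_ew|\,d\xi$ for almost every $x$ and all
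unit vectors $e\in T_xM$. Averaging in $e$ gives $V(w^*)\leq V(w)$. Moreover,
$$
V(w\circ\Phi_s)\leq e^{C|s|}V(w),\qquad
\|w\circ\Phi_s-w\|_{L^1(X)}\leq A|s|\,V(w).
$$
Since $\beta_j(w^*)=\beta_j(w)^*$, the functions $\sigma_n=\beta_j(Y_n)$ obey the
recursion in \eqref{SCHEME}, which is nonexpansive in $L^1(X)$. Also
$V(\sigma_0)\leq TV(v_0)$, because $\int_\RR\beta_j'=1$. Hence
$V(\sigma_n)\leq e^{Ct_n}TV(v_0)$ and
$$
\|\sigma_{n+1}-\sigma_n\|_{L^1(X)}\leq\|\sigma_1-\sigma_0\|_{L^1(X)}
\leq Ah\,TV(v_0).
$$
So the functions $-R+\int_I\sigma_n\,d\xi$ satisfy both estimates at the times
$t_n$. We conclude by letting $h\to0$ and then $j\to\infty$.
\end{proof}

\end{document}
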